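\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\alt}{\mathfrak a}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\sP}{\#\mathsf P}
\DeclareMathOperator{\val}{val}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Universality of the Littlewood--Richardson coefficients in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two universality theorems for the structure constants of the Schur
bases of the Hopf algebra of symmetric functions in superspace. First, every
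polynomial with integer coefficients is the restriction of these constants to a
linear family of triples of superpartitions. It follows that their vanishing
cannot be described by linear inequalities and congruences, that their absolute
values do not count lattice points in polytopes depending linearly on the
shapes, and that it is undecidable whether a linear family contains a vanishing
coefficient. Second, every function in $\cc{GapP}$ reduces exactly, in
polynomial time, to these constants, with the superpartitions written in unary.
Hence there is no cancellation-free Littlewood--Richardson rule in superspace,
in the sense of a $\sP$ formula for the absolute values, unless
$\cc{NP}=\cc{PP}$. The second theorem also holds for the Hall--Littlewood
functions in superspace.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric functions in superspace depend on commuting variables $x_i$ and
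anticommuting variables $\theta_i$, and are invariant when the two families are
permuted together. They come from the supersymmetric
Calogero--Moser--Sutherland model, and much of the classical theory has been
carried over to them \cite{DLM,BDLM1,BDLM2} (see \cite{Comp} for a survey). In
particular, the Macdonald polynomials in superspace degenerate to two families
of Schur functions, $s_\Lambda$ and $\bar s_\Lambda$. Fishel, Lapointe and Pinto
\cite{FLP} showed that the symmetric functions in superspace form a self-dual
Hopf algebra. In the Schur bases, both its product and its coproduct are given
by the Littlewood--Richardson coefficients in superspace
$c^\Lambda_{\Gamma\Omega}$ and $\bar c^\Lambda_{\Gamma\Omega}$. The Pieri cases
of these coefficients are known, and each is zero or an explicit sign
\cite{BM,JL}.

The classical Littlewood--Richardson coefficients count tableaux, or
equivalently lattice points in polytopes that depend linearly on the three
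partitions. They are nonzero exactly when Horn's linear inequalities hold
\cite{Kl,KT}, and this can be tested in polynomial time \cite{MNS}. In
superspace, anticommutation forces an overall sign, and signs already appear in
the product rules for the monomial and fundamental quasisymmetric functions
\cite{FLP,FGLP}. So the natural question is whether the classical theory
survives up to sign. Does $|c^\Lambda_{\Gamma\Omega}|$ count something, and can
one describe the triples for which it vanishes?

We answer both questions in the negative, by showing that the coefficients are
universal in two senses: (1) they contain every polynomial with integer
coefficients, and (2) they contain every signed counting problem.

The first statement is Theorem~\ref{thm:poly}. Given
$p\in\Z[n_1,\dots,n_r]$, we construct superpartitions with a fixed number of
parts, each part a linear form in $n=(n_1,\dots,n_r)$, such that
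\[
c^{\Lambda(n)}_{\Gamma(n)\,\Omega(n)}=p(n)\qquad\text{for all } n\in\Z_{>0}^r,
\]
and likewise for $\bar c$. Its consequences are unconditional
(Corollary~\ref{cor:linear}). There is no analogue of Horn's inequalities, even
if congruences are allowed. No family of tableaux, patterns or hives defined by
linear conditions is counted by $|c^\Lambda_{\Gamma\Omega}|$. No algorithm
decides whether a linear family of coefficients contains a zero.

The second statement is Theorem~\ref{thm:gap}, and it deals with rules of
arbitrary form. As in \cite{IP}, we take a combinatorial interpretation to
mean membership in the class $\sP$. We show that every difference of two $\sP$
functions equals a Littlewood--Richardson coefficient in superspace whose three
diagrams can be drawn in polynomial time. A combinatorial interpretation of
$|c^\Lambda_{\Gamma\Omega}|$ would therefore give $\cc{NP}=\cc{PP}$, and hence
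$\cc{NP}=\cc{coNP}$ (Corollary~\ref{cor:complexity}). The closest earlier result
is due to Ikenmeyer, Pak and Panova \cite{IPP}. They proved that the absolute
values of the characters of the symmetric group have no combinatorial
interpretation unless the polynomial hierarchy collapses, and we pass from
hardness to the nonexistence of a rule in their manner. The $\sP$-hardness of the
classical coefficients \cite{N} is a statement of another kind: it concerns
binary input and is compatible with a positive rule.

Both theorems rest on Theorem~\ref{thm:graph}, which realizes every coefficient
of the graph polynomial $\prod(z_u-z_v)$ of Alon and Tarsi \cite{AT} as an
explicit Littlewood--Richardson coefficient in superspace. An edge is encoded by
two parts of $\Lambda$, and it is oriented by deciding which of the two factors
supplies which anticommuting variable. A convexity argument then removes all
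unwanted terms. An extremal argument of a similar type was applied to Kronecker
coefficients in \cite{IMW}. Our construction needs large fermionic degrees in
both factors. We do not settle the question when one fermionic degree is
bounded, or for the Jack polynomials in superspace.

\section{Counting rules}\label{sec:rules}

We begin by making the two meanings of ``rule'' precise.

A subset of $\Z^d$ is {\bf semilinear} if it is a Boolean combination of sets
defined by linear inequalities and congruences with integer coefficients. Images
and preimages of semilinear sets under integer linear maps are semilinear, and a
semilinear set of positive integers is eventually periodic \cite{GS}.

\begin{definition}
Let $F$ be an integer valued function on a semilinear set $U\subseteq\Z^d$. A
{\bf linear rule} for $F$ is a semilinear set $X\subseteq U\times\Z^{e}$ such that
\begin{equation}
|F(\xi)|=\#\{\zeta\in\Z^e \mid (\xi,\zeta)\in X\}\qquad\text{for all }\xi\in U.
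\end{equation}
\end{definition}

For partitions with a given number of parts, the classical
Littlewood--Richardson rule is linear: $\zeta$ records how often each letter
occurs in each row. If $F$ has a linear rule, then the set where $F\neq0$ is a
projection of $X$, and so it is semilinear.

A function on binary strings is in $\sP$ if it counts witnesses of polynomial
length that can be recognized in polynomial time. The class $\cc{GapP}$ consists
of the differences of two $\sP$ functions, and is closed under sums and
differences. As $F$ runs over $\cc{GapP}$, the sets $\{F=0\}$ form the class
$\cc{C_=P}$ and the sets $\{F>0\}$ form the class $\cc{PP}$, which contains
$\cc{NP}$ and $\cc{coNP}$ \cite{FFK}. We will need Toda's theorem \cite{T},
which states that the polynomial hierarchy $\cc{PH}$ is contained in
$\cc{P}^{\sP}$.

\begin{definition}
An integer valued function $F$ has a {\bf cancellation-free rule} if $|F|\in\sP$.
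\end{definition}

Nothing is required here of the sign of $F$. Superpartitions will always be
written in unary, so the size of a witness may be polynomial in the number of
cells of the diagrams. This is the more permissive convention, since a rule for
binary input is also a rule for unary input.

\section{Schur functions in superspace}

We recall what we need from \cite{BDLM2,FLP,JL}, and then compute the Schur
functions in superspace in two extreme cases.

\subsection{Superpartitions and Macdonald polynomials}
A {\bf superpartition} of {\bf fermionic degree} $m$ is a pair
$\Lambda=(a;\lambda)$, where $a=(a_1>\dots>a_m\geq0)$ and $\lambda$ is a
partition. Its {\bf length} is $\ell(\Lambda)=m+\ell(\lambda)$. When we work
with $N\geq\ell(\Lambda)$ pairs of variables $(x_i,\theta_i)$, we pad $\lambda$
with zeros so that it has $N-m$ entries. We write $\nu^+$ for the decreasing
rearrangement of a vector $\nu$, and $\leq$ for the dominance order. The
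coefficient of a monomial $M$ in $f$ is $[M]f$. Finally, let
\begin{equation}
\alt_a(x_1,\dots,x_m)=\det\bigl(x_i^{a_j}\bigr)_{1\leq i,j\leq m}.
\end{equation}

Let $K_i$ exchange $x_i$ and $x_{i+1}$, let
$(\pi f)(x)=f(qx_N,x_1,\dots,x_{N-1})$, and put
\begin{equation}
T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(K_i-1),\qquad
Y_i=t^{i-N}T_i\cdots T_{N-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1}.
\end{equation}
The $T_i$ generate a Hecke algebra, and $\pi T_i=T_{i-1}\pi$ for $i\geq2$. The
{\bf nonsymmetric Macdonald polynomials} $E_\eta$, for $\eta\in\Z_{\geq0}^N$,
have the following properties \cite[Section 3]{BDLM2}.
\begin{enumerate}
\item[(E1)] We have $[x^\eta]E_\eta=1$, and $[x^\nu]E_\eta=0$ unless
$\nu^+\leq\eta^+$.
\item[(E2)] $E_\eta$ is an eigenfunction of $Y_i$, and the eigenvalue is
$q^{\eta_i}$ times a power of $t$.
\item[(E3)] If $\eta_i<\eta_{i+1}$ and $\eta'$ is obtained by exchanging these
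two entries, then $E_{\eta'}=t^{-1}(T_i-\gamma)E_\eta$ for some
$\gamma\in\Q(q,t)$.
\end{enumerate}

Let $A$ be the antisymmetrizer of $x_1,\dots,x_m$, and let $U=\sum_wT_w$, where
$w$ runs over the permutations of $\{m+1,\dots,N\}$. The {\bf Macdonald
polynomials in superspace} $P_\Lambda(q,t)$ form a basis which is unitriangular
with respect to the monomial basis. By \cite[Section 4]{BDLM2}, the restriction
of $P_\Lambda(q,t)$ to $N\geq m$ pairs of variables is zero if
$N<\ell(\Lambda)$. Otherwise,
\begin{equation}\label{eq:PE}
[\theta_1\cdots\theta_m]\,P_\Lambda(q,t)\quad\text{is a scalar multiple of}\quad
A\,U\,E_{(a_m,\dots,a_1,\lambda_{N-m},\dots,\lambda_1)},
\end{equation}
and the scalar is fixed by requiring that $x^{(a,\lambda)}$ have coefficient $1$.

\subsection{Hall--Littlewood and Schur functions}
The two families of {\bf Hall--Littlewood functions} and {\bf Schur functions in
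superspace} are the bases
\begin{equation}
P_\Lambda(t)=\lim_{q\to0}P_\Lambda(q,t),\qquad
\bar P_\Lambda(t)=\lim_{q\to\infty}P_\Lambda(q,1/t),\qquad
s_\Lambda=P_\Lambda(0),\qquad \bar s_\Lambda=\bar P_\Lambda(0).
\end{equation}
Define structure constants by
\begin{equation}
P_\Gamma(t)P_\Omega(t)=\sum_\Lambda c^\Lambda_{\Gamma\Omega}(t)P_\Lambda(t)
\qquad\text{and}\qquad
\bar P_\Gamma(t)\bar P_\Omega(t)=\sum_\Lambda \bar c^\Lambda_{\Gamma\Omega}(t)\bar P_\Lambda(t).
\end{equation}
Their values at $t=0$ are the {\bf Littlewood--Richardson coefficients in
superspace} $c^\Lambda_{\Gamma\Omega}$ and $\bar c^\Lambda_{\Gamma\Omega}$. By
\cite[Section 4]{FLP}, they also give the coproduct:
\begin{equation}\label{eq:coproduct}
\Delta\bar s_\Lambda=\sum_{\Gamma,\Omega}c^\Lambda_{\Omega\Gamma}\,\bar s_\Gamma\otimes\bar s_\Omega
\qquad\text{and}\qquad
\Delta s_\Lambda=\sum_{\Gamma,\Omega}\bar c^{\Lambda'}_{\Gamma'\Omega'}\,s_\Gamma\otimes s_\Omega,
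\end{equation}
where the prime denotes the reflection of a diagram in its main diagonal.

\subsection{Two factorizations}
The next lemma is a known fact about nonsymmetric Hall--Littlewood polynomials.
We include a proof because it depends on the conventions.

\begin{lemma}\label{lem:mono}
If $\eta$ is weakly decreasing, then $E_\eta\to x^\eta$ as $q\to0$. If $\eta$ is
weakly increasing, then $E_\eta\to x^\eta$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Let $h_j=(T_j\cdots T_{N-1})(T_{j-1}\cdots T_{N-2})\cdots(T_1\cdots T_{N-j})$.
Moving the first letter of each bracket to the left gives
\[
h_{j-1}=T_{j-1}\cdots T_1\,(T_j\cdots T_{N-1})\cdots(T_2\cdots T_{N-j+1}).
\]
By induction, $Y_j\cdots Y_1$ is thus a power of $t$ times $h_j\pi^j$. From (E2)
we get
\begin{equation}\label{eq:rot}
q^{-(\eta_1+\dots+\eta_j)}\pi^jE_\eta=t^{e_j}h_j^{-1}E_\eta
\end{equation}
for some integer $e_j$. The operator $h_j^{-1}$ does not involve $q$, while
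$\pi^j$ rotates the exponents of $x^\nu$ and multiplies it by
$q^{\nu_1+\dots+\nu_j}$.

Let $\eta$ be weakly decreasing. Choose $e$ such that $q^eE_\eta$ has a finite
nonzero limit at $q=0$, and let $x^\nu$ occur in this limit. After
multiplication by $q^e$, the right side of \eqref{eq:rot} has a finite limit, so
$\nu_1+\dots+\nu_j\geq\eta_1+\dots+\eta_j$ for every $j$. The reverse
inequalities hold by (E1). Hence $\nu=\eta$, and (E1) gives $e=0$.

If $\eta$ is weakly increasing and $q\to\infty$, the same argument gives
$\nu_1+\dots+\nu_j\leq\eta_1+\dots+\eta_j$. The reverse inequalities again
follow from $\nu^+\leq\eta^+$, because the right side is now the sum of the $j$
smallest entries of $\eta$.
\end{proof}

For $I=\{i_1<\dots<i_m\}$, write $\theta_I=\theta_{i_1}\cdots\theta_{i_m}$ and
$x_I=(x_{i_1},\dots,x_{i_m})$. Let $P_\lambda(x;t)$ be the usual
Hall--Littlewood polynomial \cite[Chapter III]{M}.

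\begin{proposition}\label{prop:factor}
Let $\Lambda=(a;\lambda)$ have fermionic degree $m\geq1$, and let
$N\geq\ell(\Lambda)$. Consider
\begin{equation}\label{eq:factor}
\sum_{I}\theta_I\,\alt_a(x_I)\,P_\lambda(x_J;t),
\end{equation}
where $I$ runs over the $m$-element subsets of $\{1,\dots,N\}$ and $J$ is the
complement of $I$. In $N$ pairs of variables, this sum equals $P_\Lambda(t)$ if
$a_m\geq\lambda_1$, and it equals $\bar P_\Lambda(t)$ if
$a_1\leq\lambda_{N-m}$. If $N=m$, it equals both.
\end{proposition}

\begin{proof}
By symmetry it is enough to compare the coefficients of
$\theta_1\cdots\theta_m$. Put $y=(x_{m+1},\dots,x_N)$. We use the standard
formula \cite[Section 5.5]{M2}
\begin{equation}\label{eq:U}
Uf=\sum_w w\Bigl(f\prod_{i<j}\frac{y_i-ty_j}{y_i-y_j}\Bigr).
\end{equation}
It shows that $Uy^\lambda$ is a nonzero multiple of $P_\lambda(y;t)$. Reversing
the variables, it also shows that $Uy^{(\lambda_{N-m},\dots,\lambda_1)}$ is a
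nonzero multiple of $P_\lambda(y;1/t)$.

If $a_1\leq\lambda_{N-m}$ or $N=m$, the index of $E$ in \eqref{eq:PE} is weakly
increasing. By Lemma~\ref{lem:mono}, the polynomial on the right of
\eqref{eq:PE} tends as $q\to\infty$ to a nonzero multiple of
$\alt_a(x_1,\dots,x_m)P_\lambda(y;1/t)$. We divide by the coefficient of
$x^{(a,\lambda)}$, which has a nonzero limit, and replace $t$ by $1/t$. This
gives the claim for $\bar P_\Lambda(t)$.

For $i<m$, the operator $T_i$ commutes with $U$, and $AT_i=-A$ because
$(1+T_i)f$ is symmetric in $x_i$ and $x_{i+1}$. For $i>m$ we have $UT_i=tU$. By
(E3), $AUE_{(a,\lambda)}$ is therefore a scalar multiple of
$[\theta_1\cdots\theta_m]P_\Lambda(q,t)$. If $a_m\geq\lambda_1$ or $N=m$, then
$(a,\lambda)$ is weakly decreasing, so $AUE_{(a,\lambda)}$ tends as $q\to0$ to a
nonzero multiple of $\alt_a(x_1,\dots,x_m)P_\lambda(y;t)$. We normalize as before.
\end{proof}

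\section{Littlewood--Richardson coefficients and graphs}

\subsection{A family of coefficients}
Fix $k\geq1$ and the following data:
\begin{itemize}
\item integers $u_e>v_e\geq0$, for $1\leq e\leq k$;
\item integers $\rho_1,\dots,\rho_k\geq0$ such that $\rho_e>\rho_{e+1}+u_{e+1}$
for $e<k$;
\item partitions $\lambda$ and $\mu$ with at most $k$ parts, padded with zeros
to length $k$;
\item an integer $D\geq\max(\rho_1,\lambda_1,\mu_1)$.
\end{itemize}
The vector $\gamma=(\rho_1+u_1,\rho_1+v_1,\dots,\rho_k+u_k,\rho_k+v_k)$ is
strictly decreasing. Writing $+D$ for the addition of $D$ to every entry, we set
\begin{equation}\label{eq:shapes}
\begin{gathered}
\Gamma=(\rho+D;\lambda),\qquad \Omega=(\rho+D;\mu),\qquad \Lambda=(\gamma+D;\emptyset),\\
\bar\Gamma=(\rho;\lambda+D),\qquad \bar\Omega=(\rho;\mu+D).
\end{gathered}
\end{equation}
For $S\subseteq\{1,\dots,k\}$, let $\nu(S)$ be the vector whose $e$-th entry is
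$v_e$ if $e\in S$ and $u_e$ otherwise. Put
$\kappa_\mu(\nu)=[x^\nu]P_\mu(x_1,\dots,x_k;t)$. Then $\kappa_\mu(\nu)=0$ unless
$\nu^+\leq\mu$, and $\kappa_\mu(\nu)=1$ if $\nu^+=\mu$. At $t=0$ it is the
Kostka number $K_{\mu\nu}$.

\begin{proposition}\label{prop:sum}
With this notation,
\begin{equation}\label{eq:sum}
c^\Lambda_{\Gamma\Omega}(t)=\bar c^{\Lambda}_{\bar\Gamma\bar\Omega}(t)
=(-1)^{\binom k2}\sum_{S\subseteq\{1,\dots,k\}}(-1)^{|S|}\,
\kappa_\mu\bigl(\nu(S)\bigr)\,\kappa_\lambda\bigl(\nu(S^c)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Restrict to $N=2k$ pairs of variables. The only basis elements of fermionic
degree $2k$ that survive are those indexed by some $(a;\emptyset)$, and in both
families they equal $\theta_1\cdots\theta_{2k}\alt_a$ by
Proposition~\ref{prop:factor}. Each of the two structure constants is thus the
coefficient of $\theta_1\cdots\theta_{2k}x^{\gamma+D}$ in the corresponding
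product.

By the choice of $D$, Proposition~\ref{prop:factor} applies to all four factors.
Adding $D$ to the index of $\alt_\rho$, $P_\lambda$ or $P_\mu$ multiplies the
polynomial by the $D$-th power of the product of its $k$ variables. Hence both
$P_\Gamma(t)P_\Omega(t)$ and $\bar P_{\bar\Gamma}(t)\bar P_{\bar\Omega}(t)$ equal
\begin{equation}\label{eq:product}
(x_1\cdots x_{2k})^D\sum_{|I|=k}\theta_I\theta_J\;
\alt_\rho(x_I)\,\alt_\rho(x_J)\;P_\mu(x_I;t)\,P_\lambda(x_J;t).
\end{equation}

We look for the monomials of $\alt_\rho(x_I)\alt_\rho(x_J)$ that divide
$x^\gamma$. Each exponent $\rho_e$ is carried by one variable of $x_I$ and one of
$x_J$. Since $\gamma_j<\rho_e$ for $j>2e$, the exponent $\rho_1$ must be carried
by $x_1$ and $x_2$, then $\rho_2$ by $x_3$ and $x_4$, and so on. So $I$ contains
exactly one of $2e-1$ and $2e$ for each $e$. The monomial is then unique, and it
is the product of the diagonal terms of the two determinants.

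Let $S=\{e\mid 2e\in I\}$. What remains of $x^\gamma$ is
$x_I^{\nu(S)}x_J^{\nu(S^c)}$, which must come from the last two factors of
\eqref{eq:product}. Finally,
$\theta_I\theta_J=(-1)^{\binom k2+|S|}\theta_1\cdots\theta_{2k}$.
\end{proof}

\begin{example}
Take $u=(2,1,1,1)$, $v=(0,0,0,0)$, $\rho=(6,4,2,0)$, $\lambda=(2)$, $\mu=(2,1)$
and $D=6$, so that
\[
\Gamma=(12,10,8,6;2),\qquad \Omega=(12,10,8,6;2,1),\qquad
\Lambda=(14,12,11,10,9,8,7,6;\emptyset).
\]
Multiply all the data by $n\geq1$ and set $t=0$. The three two-element subsets of
$\{2,3,4\}$ contribute $1$ each to \eqref{eq:sum}, the set $\{1\}$ contributes
$-K_{(2n,n),(n,n,n)}=-(n+1)$, and no other set has $|\nu(S)|=3n$. Therefore
\[
c^{n\Lambda}_{n\Gamma,\,n\Omega}=2-n.
\]
Along a single ray the coefficient is positive, then zero, then negative.
\end{example}

\subsection{Marked graphs}
We identify the vertices of a graph with commuting variables. Let
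$y_1,\dots,y_r$ be parameters, where $r\geq0$.

\begin{definition}\label{def:marked}
A {\bf marked graph} is a loopless multigraph $G$ with $k\geq1$ edges whose
vertices are divided into blocks $B_1,\dots,B_b$ of two kinds:
\begin{itemize}
\item a {\bf singleton} $z$, with an integer $d(z)$ such that
$0\leq d(z)\leq\deg z$;
\item a {\bf triple} $(z_-,z_0,z_+)$ of vertices of degrees $1,3,1$, with an
index $i\in\{1,\dots,r\}$.
\end{itemize}
We require that $\sum_z d(z)+3\cdot\#\{\text{triples}\}=k$. The vertices are
ordered by blocks, with $z_-<z_0<z_+$ inside a triple. The {\bf graph
polynomial} $f_G$ is the product, over the edges, of the larger end minus the
smaller end. The {\bf value} $\val_G(y_1,\dots,y_r)$ is obtained from $f_G$ by
applying $[z^{d(z)}]$ for each singleton, and
\begin{equation}\label{eq:Phi}
\Phi_i=y_i\,[z_-^0z_0^3z_+^0]+[z_-^1z_0^1z_+^1]
\end{equation}
for each triple of index $i$.
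\end{definition}

Given a marked graph and positive integers $n_1,\dots,n_r$, we choose the data of
Proposition~\ref{prop:sum} as follows. Put $L=3(n_1+\dots+n_r)$, or $L=1$ if
$r=0$. The vertices of $B_j$ receive labels, and $B_j$ contributes lists of parts
$\mu^j$ and $\lambda^j$, according to this table.
\[
\begin{array}{l|l|l|l}
B_j&\text{labels}&\mu^j&\lambda^j\\ \hline
\text{singleton }z&jL&d(z)\text{ parts }jL&\deg z-d(z)\text{ parts }jL\\
\text{triple of index }i&jL-n_i,\ jL,\ jL+n_i&(jL+n_i,\ jL,\ jL-n_i)&(jL+n_i,\ jL-n_i)
\end{array}
\]
Let $\mu$ and $\lambda$ be the unions of the $\mu^j$ and of the $\lambda^j$. Each
has exactly $k$ parts. Number the edges, let $u_e>v_e$ be the labels of the ends
of the $e$-th edge, and put
\begin{equation}
\rho_e=(k-e)(b+1)L\qquad\text{and}\qquad D=k(b+1)L.
\end{equation}
All numbers attached to $B_j$ lie in the interval $W_j=[jL-L/3,\,jL+L/3]$. In
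particular they are positive and less than $(b+1)L$, so the conditions on $\rho$
and $D$ are satisfied.

\begin{theorem}\label{thm:graph}
For these data, the superpartitions \eqref{eq:shapes} satisfy
\begin{equation}
c^\Lambda_{\Gamma\Omega}=\bar c^\Lambda_{\bar\Gamma\bar\Omega}
=(-1)^{\binom k2}\val_G(n_1+1,\dots,n_r+1).
\end{equation}
If $G$ has no triples, then $c^\Lambda_{\Gamma\Omega}(t)$ and
$\bar c^\Lambda_{\bar\Gamma\bar\Omega}(t)$ do not depend on $t$.
\end{theorem}

\begin{proof}
Expanding the product gives $f_G=\sum_S(-1)^{|S|}M_S$, where the monomial $M_S$
takes the smaller end of each edge in $S$ and the larger end of every other
edge. The entries of $\nu(S)$ are the labels of the factors of $M_S$. Call $S$
{\bf admissible} if $M_S$ contains each singleton $z$ to the power $d(z)$, and
each triple as $z_0^3$ or as $z_-z_0z_+$. These are the sets that contribute to
$\val_G$. We first show that no other set contributes to \eqref{eq:sum}.

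For a real number $\tau$ and a vector $\nu$ of length $k$, let
\begin{equation}
\varphi_\tau(\nu)=\sum_e\max(\nu_e-\tau,0)
=\max_{0\leq i\leq k}\bigl(\nu^+_1+\dots+\nu^+_i-i\tau\bigr).
\end{equation}
The second expression shows that $\varphi_\tau(\nu)\leq\varphi_\tau(\mu)$ when
$\nu^+\leq\mu$. Taken together, $\nu(S)$ and $\nu(S^c)$ list the label of each
vertex $z$ exactly $\deg z$ times. By the table, their entries in $W_j$ have the
same number and the same sum as the entries of $\mu^j$ and $\lambda^j$ together.
Therefore
\begin{equation}\label{eq:balance}
\varphi_\tau\bigl(\nu(S)\bigr)+\varphi_\tau\bigl(\nu(S^c)\bigr)
=\varphi_\tau(\mu)+\varphi_\tau(\lambda)
\qquad\text{for all }\tau\notin W_1\cup\dots\cup W_b.
\end{equation}

Suppose that $S$ contributes to \eqref{eq:sum}. Then $\nu(S)^+\leq\mu$ and
$\nu(S^c)^+\leq\lambda$, so \eqref{eq:balance} forces
$\varphi_\tau(\nu(S))=\varphi_\tau(\mu)$ for all such $\tau$. On the open
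interval $(jL-2L/3,\,jL-L/3)$, both sides are affine functions of $\tau$.
Comparing slopes and constant terms, we see that the entries of $\nu(S)$ and of
$\mu$ that lie in $W_j\cup\dots\cup W_b$ have the same number and the same sum.
Since this holds for every $j$, it also holds for each $W_j$ separately. For a
singleton $z$, this says that $z$ has exponent $d(z)$ in $M_S$. For a triple, it
says that $\nu(S)$ takes three of the five numbers
\[
jL-n_i,\quad jL,\quad jL,\quad jL,\quad jL+n_i
\]
with sum $3jL$. The only possibilities are $z_0^3$ and $z_-z_0z_+$, so $S$ is
admissible.

Now let $S$ be admissible. If there are no triples, then $\nu(S)^+=\mu$ and
$\nu(S^c)^+=\lambda$. The term of $S$ in \eqref{eq:sum} is then $(-1)^{|S|}$ for
every $t$, and the theorem follows in this case.

In general, set $t=0$. If two partitions $\mu$ and $\nu$ satisfy
$\mu_1+\dots+\mu_i=\nu_1+\dots+\nu_i$, then the letters $1,\dots,i$ fill exactly
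the first $i$ rows of any semistandard tableau of shape $\mu$ and content $\nu$.
Hence $K_{\mu,\nu(S)}$ and $K_{\lambda,\nu(S^c)}$ are products of one Kostka
number for each block. All of these factors have shape equal to content, and so
equal $1$, except at the triples that occur in $M_S$ as $z_0^3$. With $w=jL$ and
$n=n_i$, the two factors at such a triple are
\[
K_{(w+n,w,w-n),(w,w,w)}=K_{(2n,n),(n,n,n)}=n+1
\qquad\text{and}\qquad K_{(w+n,w-n),(w,w)}=1.
\]
This is the weight that \eqref{eq:Phi} gives to $z_0^3$ when $y_i=n_i+1$.
\end{proof}

\begin{example}
Let $G$ consist of two vertices joined by two edges, with $d=1$ at both. Then
$\val_G=[z_1z_2](z_2-z_1)^2=-2$, and the theorem says that
$s_{(11,10,8,7;\emptyset)}$ has coefficient $2$ in $s_{(9,6;2,1)}^2$. This can be
seen directly from \eqref{eq:product}, since
$\alt_{(3,0)}s_{(2,1)}=\alt_{(5,1)}+\alt_{(4,2)}$ in two variables.
\end{example}

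\begin{example}
Let the vertices of $G$ be the cells of a $p\times p$ array, with $p\geq2$. Join
two cells when they share a row or a column, and let $d=p-1$ at every vertex. Up
to sign, $\val_G$ is the number of even Latin squares of order $p$ minus the
number of odd ones \cite{AT}. Here $\lambda=\mu$. The Alon--Tarsi conjecture for
an even order $p$ is thus the statement that one explicit Schur function in
superspace occurs in the square of another.
\end{example}

\section{Universality}

\subsection{Presentations}
It remains to show that the values of marked graphs are arbitrary. We do this
with a small calculus of coefficient extractions, in the spirit of Valiant's
reduction of formulas to permanents \cite{V}.

\begin{definition}
Take a product of $k\geq1$ differences $X-X'$, where $X$ and $X'$ are distinct
and each is a variable or the constant $1$. Eliminate some variables $w$ by
operators $[w^d]$. Eliminate some disjoint triples of other variables, occurring
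in exactly $1$, $3$ and $1$ of the differences, by operators $\Phi_i$. The
resulting expression is a {\bf presentation of size} $k$ of the polynomial that
it defines. It is {\bf closed} if every variable is eliminated, so that only the
parameters $y_i$ remain.
\end{definition}

Presentations can be multiplied, after renaming the eliminated variables, and
their sizes add. We can negate a presentation by reversing one difference, and we
can extract a coefficient with respect to a remaining variable. Neither operation
changes the size.

\begin{lemma}\label{lem:binomial}
Let each of $X_1,\dots,X_m$ be a variable, the negative of a variable, $\pm1$, or
a parameter $y_i$. Then $1+X_1\cdots X_m$ has a presentation of size $O(m+1)$,
which can be written down in polynomial time. It uses no triples if no $X_j$ is a
parameter.
\end{lemma}

\begin{proof}
In each identity below, the variables that are eliminated are new. If $X$ and
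$X'$ are variables or $1$, then
\[
X+X'=[w]\,(X-w)(w-X').
\]
Call $\sum_{j=1}^h\varepsilon_jZ_j$ a signed sum if $\varepsilon_j=\pm1$ and each
$Z_j$ is a variable or $1$. It has a presentation of size at most $2h$, since
\[
\sum_{j=1}^h\varepsilon_jZ_j=[w^{h-1}]\prod_{j=1}^h(w+\varepsilon_jZ_j).
\]
If $R$ and $R'$ are signed sums, we obtain a presentation of $1+RR'$ from
\begin{equation}\label{eq:quad}
1+RR'=-[w]\,(w-R-1)(w+R'-1)(w+1).
\end{equation}
In particular, for a variable $z$, the polynomial
$1+z^3=(1+z)\bigl(1+z(z-1)\bigr)$ has a presentation. So does $1+zX_j$ for every
$j$. This follows from \eqref{eq:quad} when $X_j$ is not a parameter, and
otherwise from
\[
1+zy_i=\Phi_i\,[w^0]\,(z_--1)\,(z_0-1)^2(z_0-w)\,(z_+-z).
\]
The case $m=3$ now follows from
\[
1+X_1X_2X_3=[z^3]\,(1+z^3)(1+zX_1)(1+zX_2)(1+zX_3),
\]
and it includes the cases $m<3$ because an $X_j$ may equal $1$. For $m>3$ we use
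induction and
\[
1+X_1\cdots X_m=[zz']\,(1+X_1\cdots X_{m-2}\,z)(1+zz')(1+z'X_{m-1}X_m).
\]
Each step adds a bounded amount to the size.
\end{proof}

\begin{lemma}\label{lem:closed}
From a closed presentation of $g\in\Z[y_1,\dots,y_r]$ one can construct, in
polynomial time, a marked graph $G$ such that $(-1)^{\binom k2}\val_G=g$, where
$k$ is the number of edges of $G$. If the presentation uses no triples, then $G$
has none.
\end{lemma}

\begin{proof}
Let $h$ be the size of the presentation. Replace the constant $1$ by a new
variable $z_*$ in all the differences. Their product becomes $\pm f_{G'}$ for a
loopless multigraph $G'$, with a known sign once the blocks have been ordered. It
is homogeneous of degree $h$. The operators of the presentation extract monomials
of one and the same total degree $e$, because both monomials in \eqref{eq:Phi}
have degree $3$. Setting $z_*=1$ therefore has the same effect as applying
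$[z_*^{h-e}]$. We put $d(z_*)=h-e$, and $d(w)=d$ for each operator $[w^d]$.

If some $d(z)$ is negative or exceeds $\deg z$, then $g=0$, and we replace $G'$
by a triangle with $d=1$ at each vertex, whose value is $0$. In all cases $G'$ is
now a marked graph of value $\pm g$, with a known sign. Add two new singletons
joined by an edge, one with $d=1$ and the other with $d=0$. The two ways of doing
so give the same number of edges and opposite values, and one of them has the
required sign.
\end{proof}

\subsection{Polynomials}
We can now prove the first universality theorem.

\begin{theorem}\label{thm:poly}
Let $p\in\Z[n_1,\dots,n_r]$, with $r\geq1$. One can compute from $p$ an integer
$k$ and families of superpartitions $\Gamma(n)$, $\Omega(n)$, $\bar\Gamma(n)$,
$\bar\Omega(n)$ and $\Lambda(n)$ of length $2k$, whose parts are linear forms in
$n=(n_1,\dots,n_r)$ with integer coefficients, such that
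\begin{equation}
c^{\Lambda(n)}_{\Gamma(n)\,\Omega(n)}
=\bar c^{\Lambda(n)}_{\bar\Gamma(n)\,\bar\Omega(n)}=p(n)
\qquad\text{for all }n\in\Z_{>0}^r.
\end{equation}
The first four have fermionic degree $k$, and $\Lambda(n)$ has fermionic degree
$2k$.
\end{theorem}

\begin{proof}
Write $g=p(y_1-1,\dots,y_r-1)$ as a nonempty sum $\sum_j\varepsilon_jy^{\alpha_j}$
of monomials with signs $\varepsilon_j=\pm1$, allowing repetitions. Then
\[
g=[w]\prod_j\bigl(1+\varepsilon_j\,w\,y^{\alpha_j}\bigr),
\]
so $g$ has a closed presentation by Lemma~\ref{lem:binomial}.
Lemma~\ref{lem:closed} turns it into a marked graph, which does not depend on
$n$. By Theorem~\ref{thm:graph}, both coefficients equal
$g(n_1+1,\dots,n_r+1)=p(n)$. The labels, $\lambda$, $\mu$, $\rho$ and $D$ are all
linear in $n$, and hence so are the parts in \eqref{eq:shapes}.
\end{proof}

\subsection{Signed counts}
The second theorem uses no triples, so it holds for the Hall--Littlewood
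functions as well.

\begin{theorem}\label{thm:gap}
For every $F\in\cc{GapP}$ there is a polynomial time algorithm which, given a
string $\xi$, writes in unary superpartitions $\Gamma$, $\Omega$, $\bar\Gamma$,
$\bar\Omega$ and $\Lambda$ such that, identically in $t$,
\begin{equation}
c^\Lambda_{\Gamma\Omega}(t)=\bar c^\Lambda_{\bar\Gamma\bar\Omega}(t)=F(\xi).
\end{equation}
\end{theorem}

\begin{proof}
Write $F=F_0-F_1$ with $F_0,F_1\in\sP$. By the usual simulation of Turing
machines by circuits, we can construct from $\xi$, in polynomial time, a circuit
of NAND gates with a distinguished input bit $\beta_0$ that accepts exactly
$F_i(\xi)$ inputs with $\beta_0=i$.

Introduce an unknown in $\{0,1\}$ for each input bit and for the output of each
gate. For a gate with inputs $\beta,\beta'$ and output $\beta''$, introduce one
more unknown $\sigma\in\{0,1\}$ and the equation
\[
\beta+\beta'+2\beta''+\sigma=3.
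\]
It has a solution $\sigma$, necessarily unique, if and only if
$\beta''=1-\beta\beta'$. Add the equation stating that the output of the circuit
is $1$. The solutions of this system correspond bijectively to the accepted
inputs.

Write the system as $\sum_j\beta_j\alpha_j=d$, where $\beta_j$ now runs over all
the unknowns. The vectors $\alpha_j$ and $d$ have nonnegative integer entries,
and the sum of all these entries is linear in the number of gates. With one
variable $z_i$ for each equation, we have
\[
F(\xi)=[z^d]\,(1-z^{\alpha_0})\prod_{j\neq0}(1+z^{\alpha_j}).
\]
By Lemma~\ref{lem:binomial}, the integer $F(\xi)$ has a closed presentation of
polynomial size without triples. We apply Lemma~\ref{lem:closed} and then
Theorem~\ref{thm:graph} with $r=0$. If the marked graph has $k$ edges and $b$
vertices, each superpartition has $2k$ parts, none larger than $2k(b+1)$. They
can therefore be written in unary in polynomial time.
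\end{proof}

\section{Nonexistence of Littlewood--Richardson rules}

We state the consequences for $c$. They hold for $\bar c$ with the same proofs.
By \eqref{eq:coproduct} they also apply to the coproduct in both Schur bases,
with rows replaced by columns in the case of $\Delta s_\Lambda$.

Let $\mathcal T_k\subseteq\Z^{6k}$ be the set of triples $(\Gamma,\Omega,\Lambda)$
of superpartitions of length $2k$ and fermionic degrees $k$, $k$ and $2k$. It is
defined by linear inequalities.

\begin{corollary}\label{cor:linear}
The following statements hold.
\begin{enumerate}
\item Every polynomial in $\Z[n]$ is the function
$n\mapsto c^{n\Lambda}_{n\Gamma,\,n\Omega}$, $n\geq1$, for some triple
$(\Gamma,\Omega,\Lambda)$.
\item There is a $k$ for which the set of triples in $\mathcal T_k$ with
$c^\Lambda_{\Gamma\Omega}\neq0$ is not semilinear. In particular,
$c^\Lambda_{\Gamma\Omega}$ has no linear rule on $\mathcal T_k$.
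\item No algorithm decides, given a family of triples whose parts are linear
forms in $n\in\Z_{>0}^r$, whether the coefficient vanishes for some $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) is the case $r=1$ of Theorem~\ref{thm:poly}. For (2), apply that
theorem to $p=n_1-n_2^2$. If the set were semilinear, then so would be its
complement in $\mathcal T_k$, the preimage $\{n\in\Z_{>0}^2\mid n_1=n_2^2\}$ of
this complement, and the projection of the preimage on the first coordinate. But
the set of squares is not eventually periodic. An algorithm as in (3) would
decide whether an integer polynomial has a zero in positive integers, which is
impossible by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}.
\end{proof}

\begin{corollary}\label{cor:complexity}
With superpartitions written in unary, the following statements hold.
\begin{enumerate}
\item Deciding whether $c^\Lambda_{\Gamma\Omega}=0$ is $\cc{C_=P}$-hard, and
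deciding whether $c^\Lambda_{\Gamma\Omega}>0$ is $\cc{PP}$-hard, under many-one
reductions.
\item If $c^\Lambda_{\Gamma\Omega}$ has a cancellation-free rule, then
$\cc{NP}=\cc{coNP}=\cc{PP}$.
\item If the vanishing of $c^\Lambda_{\Gamma\Omega}$ can be decided in $\cc{PH}$,
then $\cc{PH}$ collapses. In particular this happens if some $\sP$ function has
the same zeros as $c^\Lambda_{\Gamma\Omega}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) follows from Theorem~\ref{thm:gap} and the descriptions of the two
classes in Section~\ref{sec:rules}.

For (2) we use an argument familiar from the study of closure properties of $\sP$
\cite{OH}. By Theorem~\ref{thm:gap}, the hypothesis gives $|F|\in\sP$ for every
$F\in\cc{GapP}$. Given such an $F$, the function $H=|F|-|F-1|+1$ is then in
$\cc{GapP}$. It equals $2$ where $F>0$ and $0$ elsewhere. Hence $H=|H|$ is in
$\sP$, and the set $\{F>0\}=\{H\neq0\}$ is in $\cc{NP}$. This shows that
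$\cc{coNP}\subseteq\cc{PP}\subseteq\cc{NP}$, and (2) follows.

For (3) we argue as in \cite{IPP}. If the vanishing problem is in $\Sigma_j^p$,
then $\cc{C_=P}\subseteq\Sigma_j^p$ by (1). A nondeterministic machine can guess
the answers of a $\sP$ oracle and check them with a $\cc{C_=P}$ oracle. Toda's
theorem then gives
$\cc{PH}\subseteq\cc{P}^{\sP}\subseteq\cc{NP}^{\cc{C_=P}}\subseteq\Sigma_{j+1}^p$.
\end{proof}

The obstruction passes to the Macdonald polynomials in superspace. In Macdonald's
Pieri and tableau formulas \cite[Chapter VI]{M}, the weights are products of
factors $(1-q^at^b)^{\pm1}$. No rule built from such weights can be
cancellation-free in superspace, under the same complexity assumption.

\begin{corollary}
Suppose that the coefficient of $P_\Lambda(q,t)$ in $P_\Gamma(q,t)P_\Omega(q,t)$
is always, up to an overall sign, a sum of weights
\[
q^it^j\prod(1-q^at^b)^{\pm1},\qquad i,j,a,b\geq0,\quad (a,b)\neq(0,0),
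\]
over objects of polynomial size that can be recognized, and whose weights can be
computed, in polynomial time. Then $\cc{NP}=\cc{PP}$.
\end{corollary}

\begin{proof}
By unitriangularity, the coefficient tends to $c^\Lambda_{\Gamma\Omega}$ when
$q\to0$ and then $t\to0$. A weight tends to $1$ if $i=j=0$, and to $0$ otherwise.
So $|c^\Lambda_{\Gamma\Omega}|$ counts the objects with $i=j=0$, and
Corollary~\ref{cor:complexity} applies.
\end{proof}

\end{document}
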